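# The worst false selection: a short proof of false coverage rate control for SCIP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Zhao, Guo and Sun proved that their selective conformal procedure SCIP controls the false coverage rate in finite samples. We give a half-page proof of the full theorem, allowing exchangeable data, arbitrary ties and randomized p-values. It compares every false selection with one extremal false selection, and it uses no result from multiple testing or conformal inference. Separately, we show that the companion lower bound in their paper is false as stated, and we prove a corrected version.

## 1. The theorem

There are $n$ calibration units $1,\dots,n$ and $m$ test units $J=\{n+1,\dots,n+m\}$, with data $Z_i=(X_i,Y_i)$. SCIP [1] gives each unit a prediction set $\mathcal C(X_i)$ and a real trust score $T_i=T(X_i,\mathcal C(X_i))$. Put $\delta_i=\mathbf 1\{Y_i\notin\mathcal C(X_i)\}$, and call unit $i$ *uncovered* if $\delta_i=1$.

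Let $(U_j)_{j\in J}$ be independent uniform variables on $[0,1]$, independent of the data. The p-value of test unit $j$ is

$$
p_j=\frac1{n+1}\Big[U_j+\sum_{h=1}^n\delta_h\big(\mathbf 1\{T_h>T_j\}+U_j\mathbf 1\{T_h=T_j\}\big)\Big].\tag{1}
$$

For $\alpha\in(0,1)$, SCIP applies the Benjamini–Hochberg (BH) rule [2]:

$$
S=\{j\in J:p_j\le\hat\alpha\},\qquad
\hat\alpha=\max\Big\{a\in[0,1]:a\le\frac{\alpha}{m}\,\#\{l\in J:p_l\le a\}\Big\}.
$$

Call $A\subseteq J$ *self-consistent* if $p_l\le\alpha|A|/m$ for all $l\in A$. Then

$$
S\text{ is self-consistent and contains every self-consistent set.}\tag{2}
$$

Indeed, $\hat\alpha\le\alpha|S|/m$, and for self-consistent $A$ the value $a=\alpha|A|/m$ is feasible in the definition of $\hat\alpha$.

The false coverage proportion is $\mathrm{FCP}=\sum_{j\in S}\delta_j/|S|$, with $0/0=0$ throughout. The false coverage rate is $\mathrm{FCR}=\mathbb E[\mathrm{FCP}]$.

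The hypotheses of [1] (Assumption 1 and Definition 1) are as follows. The $Z_i$ are exchangeable given the auxiliary data used to build $\mathcal C$ and $T$. These two maps may depend on the $Z_i$, but are unchanged when the $Z_i$ are permuted. Permuting the $Z_i$ therefore permutes the pairs $(T_i,\delta_i)$ in the same way, so the pairs are exchangeable. Hence the main theorem of [1], its Theorem 3, is contained in the following statement.

**Theorem 1.** *If the pairs $(T_i,\delta_i)$, $1\le i\le n+m$, are exchangeable, then $\mathrm{FCR}\le\alpha$.*

## 2. Previous proofs and what is new

I know of four approaches to this theorem or its special cases.

**Positive dependence.** The proof in [1] follows Bates et al. [4], Jin and Candès [5], and Marandon et al. [6]. It introduces oracle p-values and proves a five-part proposition on their uniformity, independence, measurability and monotonicity. From this it deduces positive regression dependence (PRDS), and then invokes the argument of Benjamini and Yekutieli [3]. Deng and Fu [11] treat tied, randomized p-values for a fixed set of nulls, also through PRDS and [3]. This is the only route I know that has handled ties and randomization together.

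**Leave-one-out** [5, 6]. One builds auxiliary p-values symmetric in the calibration units and one test unit. One then shows that the substitution preserves the BH count when that unit is selected. These proofs concern unrandomized p-values. The exact identity behind them fails for (1), as Section 5 shows.

**Martingales** [7, 8]. One rewrites BH as a threshold on the scores, verifies a supermartingale property, and applies optional stopping. These proofs also concern unrandomized p-values. With (1), the set $S$ need not be a threshold set of the scores.

**Monotonicity in the rank.** Choi [10, Appendix D] gives a direct proof for i.i.d. data and unrandomized p-values. It conditions on the labels and the pooled scores, separates ties by marks, sorts the pool, and compares BH with a version in which one p-value is set to zero. A binomial calculation then handles random nulls. A related rank argument for continuous scores appears in [12]. These are the closest predecessors.

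**What is new.** The contribution is the proof. We treat the unit in a test position and its tie-breaking variable as a single point $x$ of a probability space. Formula (1) is then the measure of an explicit set $B(x)$. For one extremal $x$, this set contains every false selection, and BH selects at least as much throughout the set as it does at $x$. The bound "integral ≤ maximum × measure of the support" finishes the proof.

Ties, randomization and random nulls need no separate treatment. There are no oracle or modified p-values, no marks, no lemma on the distribution of a rank or p-value, and no PRDS or stopping argument.

Two ideas are borrowed. Monotonicity of the other p-values in the test score underlies the proofs in [1, 6, 10, 11]. Self-consistency, and the device of evaluating a monotone threshold at the last point where it is met, are in Blanchard and Roquain [9].

## 3. Proof of Theorem 1

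Fix $j\in J$ and put $G=\delta_j\mathbf 1\{j\in S\}/|S|$. It suffices to prove $\mathbb EG\le\alpha/m$ and sum over $j$.

Let $\mu$ be the uniform probability measure on $\Omega=\{1,\dots,n,j\}\times[0,1]$. For $x=(i,u)\in\Omega$, *run $x$* means: exchange units $i$ and $j$, replace $U_j$ by $u$, and apply the procedure. Write $p_l(x)$, $S(x)$ and $G(x)$ for the results. The symbols $T_h,\delta_h$ keep their original values.

If $x$ is drawn independently from $\mu$, exchangeability shows that the input of run $x$ has the original law. Thus $\mathbb EG=\mathbb E\int G(x)\,d\mu(x)$. We show that, **for every fixed value of the data and of $(U_l)_{l\ne j}$**,

$$
\int_\Omega G(x)\,d\mu(x)\le\frac\alpha m.\tag{3}
$$

For $x=(i,u)$ with $\delta_i=1$, define

$$
B(x)=\{(h,v)\in\Omega:\ \delta_h=1,\text{ and either }T_h>T_i\text{ or }(T_h=T_i\text{ and }v\le u)\}.
$$

Two facts can be read off (1).

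**(a) $p_j(x)=\mu(B(x))$.** An uncovered unit $h$ contributes length $\mathbf 1\{T_h>T_i\}+u\mathbf 1\{T_h=T_i\}$ to $B(x)$. These are the terms of (1), with $h=i$ supplying the leading term $u$.

**(b) If $y=(h,v)\in B(x)$, then $S(y)\supseteq S(x)$.** By (2), it is enough that $p_l(y)\le p_l(x)$ for every $l$. For $l=j$, this follows from (a) and $B(y)\subseteq B(x)$. For $l\ne j$, nothing changes if $h=i$. Otherwise, passing from $x$ to $y$ replaces the uncovered calibration unit $h$ by the uncovered unit $i$. Since $T_i\le T_h$, this cannot increase (1).

Let $F=\{(i,u):\delta_i=1,\ j\in S(i,u)\}$ be the set of runs in which $j$ is falsely selected. Outside $F$ we have $G=0$, so assume $F\neq\varnothing$. The set $F$ is closed, because $j\in S$ means that some $A\ni j$ is self-consistent, and the p-values are continuous in $u$.

Choose the *worst* false selection $x=(i,u)\in F$: first make $T_i$ as small as possible, then make $u$ as large as possible. Then $F\subseteq B(x)$, so

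$$
\int_\Omega G\,d\mu=\int_F\frac{d\mu(y)}{|S(y)|}
\ \overset{\text{(b)}}{\le}\ \frac{\mu(B(x))}{|S(x)|}
\ \overset{\text{(a)}}{=}\ \frac{p_j(x)}{|S(x)|}
\ \overset{(2)}{\le}\ \frac\alpha m.\qquad\blacksquare
$$

Nothing below is needed for Theorem 1.

## 4. Two extensions

**Unrandomized p-values.** If every $U_l$ equals $1$, the same proof applies with $\Omega=\{1,\dots,n,j\}\times\{1\}$, counting points instead of lengths.

**Less symmetry.** Since (3) is deterministic, it can also be averaged under a weaker hypothesis. Let $n_0$ and $m_0$ be the numbers of uncovered calibration and test units.

**Corollary 2.** *Suppose that, given $\delta=(\delta_1,\dots,\delta_{n+m})$, the law of $(T_1,\dots,T_{n+m})$ is invariant under exchanging any two uncovered units. Then*

$$
\mathbb E[\mathrm{FCP}\mid\delta]\le\alpha\,\frac{m_0}{m}\,\frac{n+1}{n_0+1}.
$$

*If in addition $\delta$ is exchangeable, then $\mathrm{FCR}\le\alpha$.*

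*Proof.* Condition on $\delta$ and fix $j\in J$ with $\delta_j=1$. The set $\{(i,u)\in\Omega:\delta_i=1\}$ has measure $(n_0+1)/(n+1)$, and $G(x)$ vanishes outside it. A uniformly drawn run from this set has the original conditional law. By (3),

$$
\mathbb E[G\mid\delta]=\frac{n+1}{n_0+1}\,\mathbb E\Big[\int G\,d\mu\ \Big|\ \delta\Big]\le\frac{n+1}{n_0+1}\cdot\frac\alpha m .
$$

Summing over $j$ gives the first claim. If $\delta$ is exchangeable, symmetry gives

$$
\mathbb E\frac{\delta_j}{n_0+1}=\mathbb E\frac{\delta_j}{\delta_1+\dots+\delta_n+\delta_j}\le\frac1{n+1},
$$

and the second claim follows. ∎

The case $n_0=n$ is the bound $\alpha m_0/m$ of [11, Corollary 1]. For unrandomized i.i.d. versions, see [5, 10].

The corollary also covers scores trained on the covered calibration units together with the unordered collection of all other features. Exchanging two uncovered units does not change such a score function. This proves the positive-unlabeled extension in [1, Proposition S.1] without its assumption that the $\delta_i$ are independent.

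## 5. The companion lower bound

Theorem 4 of [1] assumes in addition that the scores have no ties, that the $\delta_i$ are i.i.d. Bernoulli$(\pi)$, and that $\alpha<n\pi/(n+1)$. It asserts

$$
\mathrm{FCR}\ge\alpha-\alpha m\exp\Big\{-2n\Big(\frac{n\pi}{n+1}-\alpha\Big)^2\Big\}.\tag{4}
$$

This is false as stated. Take i.i.d. data with $X$ uniform on $(0,1)$ and $Y\in\{1,2\}$ independent of $X$, where $\mathbb P(Y=2)=\pi$. Set $\mathcal C(x)=\{1\}$ and $T_i=X_i$.

**Proposition 3.** *In this model, let $\pi=1$, $m=2$, $\alpha=1/10$ and $n+1=20k+5$, with $k\ge1$ an integer. Then*

$$
\mathrm{FCR}=\alpha-\frac1{4(n+1)(n+2)}.
$$

*Proof.* Every unit is uncovered, so $\mathrm{FCR}=\mathbb P(S\ne\varnothing)$. Write $q_j=(n+1)p_j=N_j+U_j$, where $N_j$ counts the calibration scores above $T_j$.

The ranks of the two test scores among all $n+2$ scores form a uniform ordered pair of distinct ranks. Hence

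$$
\mathbb P(N_{n+1}=a,\ N_{n+2}=b)=\frac{1+\mathbf 1\{a=b\}}{(n+1)(n+2)},\qquad 0\le a,b\le n.
$$

So each $p_j$ is uniform, and for an interval $I\subseteq[0,n+1]$ of length $|I|$,

$$
\mathbb P(\text{both }q_j\in I)=\frac{|I|^2+Q(I)}{(n+1)(n+2)},\qquad Q(I)=\sum_{a=0}^n\big|I\cap[a,a+1]\big|^2 .
$$

Here $(n+1)\alpha/2=k+\frac14$. Put $I_1=[0,k+\frac14]$ and $I_2=(k+\frac14,\,2k+\frac12]$. BH selects something exactly when some $q_j$ lies in $I_1$ or both lie in $I_2$. Therefore

$$
\mathrm{FCR}=\alpha-\mathbb P(\text{both }q_j\in I_1)+\mathbb P(\text{both }q_j\in I_2).
$$

The intervals have equal length. Also $Q(I_1)=k+\frac1{16}$ and $Q(I_2)=\frac9{16}+(k-1)+\frac14$, so $Q(I_1)-Q(I_2)=\frac14$. ∎

At $n=24$, the deficit $\alpha-\mathrm{FCR}$ is $1/2600$, whereas (4) allows less than $10^{-16}$. In this model the FCR is a polynomial in $\pi$, so (4) also fails for all $\pi<1$ sufficiently close to $1$.

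The proof in [1] claims that exchanging an uncovered test unit $j$ with the highest-scoring uncovered unit in $\{1,\dots,n,j\}$ leaves every p-value above $p_j$ unchanged. This can fail for a test unit $l$ in the same gap between calibration scores, with $T_l>T_j$ and $U_l>U_j$.

The example also shows why the usual leave-one-out identity cannot prove Theorem 1. Suppose that for each $j$ there were $R_j\in\{1,\dots,m\}$, independent of $p_j$, with

$$
\frac{\mathbf 1\{j\in S\}}{|S|}=\frac{\mathbf 1\{p_j\le\alpha R_j/m\}}{R_j}.
$$

Uniformity of $p_j$ would then give $\mathrm{FCR}=\alpha$ in Proposition 3, a contradiction.

The notation of Section 3 gives a correct lower bound. The rounding is the one that appears for unrandomized p-values and fixed nulls in Mary and Roquain [8, Theorem 3.1].

**Proposition 4.** *Assume the pairs $(T_i,\delta_i)$ are exchangeable and the scores are almost surely distinct. Put $c=\lfloor\alpha(n+1)/m\rfloor$ and $\alpha'=mc/(n+1)$. Then*

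$$
\mathrm{FCR}\ge\mathbb E\min\Big\{\alpha',\ \frac{\delta_1+\dots+\delta_{n+1}}{n+1}\Big\}.
$$

*Proof.* Fix $j$, the data and $(U_l)_{l\neq j}$. List the uncovered units of $\{1,\dots,n,j\}$ as $i_1,\dots,i_K$ in decreasing order of score, and suppose $K\ge1$. Let $x_0=(i_1,0)$ and $A=S(x_0)$. Since $p_j(x_0)=0$, we have $j\in A$.

Take $y=(i_r,v)$ with $r\le\min(K,c|A|)$. Passing from $x_0$ to $y$ can change only $p_j$ and those $p_l$ with $T_l>T_{i_r}$. In run $y$, each of these is at most $r/(n+1)\le\alpha|A|/m$. So $A$ remains self-consistent, and $A\subseteq S(y)$.

Since $x_0\in B(y)$, fact (b) gives $S(y)\subseteq A$. Hence $G(y)=1/|A|$, and

$$
\int G\,d\mu\ge\frac{\min(K,c|A|)}{(n+1)|A|}\ge\frac1m\min\Big\{\frac K{n+1},\alpha'\Big\}.
$$

The final bound is trivial when $K=0$. Take expectations and sum over $j$, noting that $K$ has the law of $\delta_1+\dots+\delta_{n+1}$. ∎

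Now let the $\delta_i$ be i.i.d. Bernoulli$(\pi)$ with $\pi>\alpha$. Hoeffding's inequality states that $\mathbb P(K\le\alpha(n+1))\le e^{-2(n+1)(\pi-\alpha)^2}$. Together with Theorem 1 and Proposition 4, it gives

$$
\alpha'\big(1-e^{-2(n+1)(\pi-\alpha)^2}\big)\le\mathrm{FCR}\le\alpha,\qquad \alpha-\frac m{n+1}<\alpha'\le\alpha .
$$

Thus (4) does hold when $\alpha(n+1)/m$ is an integer, even without its factor $m$. For fixed $\pi>\alpha$, we also have $\mathrm{FCR}\to\alpha$ whenever $m/n\to0$.
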